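\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\del}{\partial}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\colim}{colim}

\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}

\title{On the analytic Lazard isomorphism and Taylor expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tamme's theorem comparing the locally analytic
cohomology of a nonarchimedean Lie group with the cohomology of its Lie
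algebra. Taylor expansion identifies the complex of germs of cochains with
a directed union of bar complexes of Lie algebras over the valuation ring,
and the theorem follows. The representation need not be barrelled.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $G$ be a compact $\Q_p$-analytic group with Lie algebra $\g$, acting
continuously on a finite dimensional $\Q_p$-vector space $V$. Lazard
\cite{Lazard} compared the continuous cohomology of $V$ with Lie algebra
cohomology, and also with the cohomology $H^*_{\an}$ of locally analytic
cochains. Together, his two comparisons give
\begin{equation}\label{eq:lazard}
\colim_{G'\subset G\text{ open}} H^*_{\an}(G',V)\cong H^*(\g,V),
\end{equation}
the colimit running over the open subgroups of $G$.

For trivial coefficients and groups coming from smooth group schemes,
Huber and Kings \cite{HK} showed that this isomorphism is given by
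differentiating cochains. Versions over finite extensions of $\Q_p$ are due
to Huber, Kings, and Naumann \cite{HKN} and to Lechner \cite{Lechner}.

Tamme \cite{Tamme} proved \eqref{eq:lazard} over every nonarchimedean field
of characteristic $0$ and for every locally analytic representation on a
barrelled space. His proof is modelled on van Est's for real groups. It
interprets cochain cohomology as a derived functor on a classifying topos,
constructs acyclic sheaves of admissible differential forms in that topos,
and establishes a Poincar\'e lemma for these forms.

The purpose of this note is to show that Taylor's formula can replace all
three steps. The argument yields the comparison map explicitly, and it does
not use barrelledness.

\begin{thm*}
Let $G$ be a Lie group over a nonarchimedean field $K$ of characteristic
$0$, with Lie algebra $\g$. For every locally analytic representation of
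$G$ on a separated locally convex $K$-vector space $V$ there are
isomorphisms
\[
\colim_{G'\subset G\text{ open}} H^*_{\an}(G',V)\cong H^*(\g,V),
\]
natural in $G$ and $V$. They are induced by sending an inhomogeneous
$p$-cochain $f$ to
\[
Y_1\wedge\dots\wedge Y_p\longmapsto \sum_{\sigma\in S_p}\sgn(\sigma)\,
\bigl((Y_{\sigma(1)}\otimes\dots\otimes Y_{\sigma(p)})f\bigr)(1,\dots,1),
\]
where the $i$-th tensor factor differentiates in the $i$-th variable.
\end{thm*}

Here is the idea. The derivatives at $1$ of a $p$-cochain form a linear map
$U(\g)^{\otimes p}\to V$, that is, a cochain in the bar complex of $\g$.
The maps which arise in this way are singled out by a growth condition.
Nonarchimedean unit balls are modules over the valuation ring $R$, so this
condition can be stated algebraically: the map sends $U(L)^{\otimes p}$
into $M$, where $L\subset\g$ is a small Lie algebra over $R$ and
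$M\subset V$ is a suitable $L$-module (Proposition~\ref{prop:image}). The
bar complex of $(L,M)$ computes $H^*(L,M)$, and the colimit of these groups
is $H^*(\g,V)$. In particular, no homotopy operator has to be estimated.

The closest earlier argument is Lechner's \cite{Lechner}, which treats
trivial coefficients over finite extensions of $\Q_p$. She identifies a
Hopf algebra of divided power series with the dual of an integral
enveloping algebra, applies the antisymmetrization map of Cartan and
Eilenberg, and passes to germs. We take this strategy from her, and
Lemma~\ref{lem:basis} is in substance her duality, without the Hopf algebra
structures. What we add are the modules $M$ and
Proposition~\ref{prop:image}, which make the strategy work for arbitrary
coefficients. These modules are integral variants of the spaces of analytic
vectors in \cite{Emerton}. The homological input is the classical fact that
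the bar complex and the Chevalley--Eilenberg complex have the same
cohomology \cite[Ch.~XIII, \S7]{CE}. Its proof is recalled in the Appendix.

Other approaches go through topological algebras. Kohlhaase
\cite{Kohlhaase} uses relative homological algebra over distribution
algebras, and Schmidt \cite{Schmidt} compares the relative cohomology of
the hyperenveloping algebra with Lie algebra cohomology. Rodrigues Jacinto
and Rodr\'iguez Camargo \cite{RJRC} adapt Tamme's method to solid
representations of compact $p$-adic Lie groups. For germs of real Lie
groups, see \'Swierczkowski \cite{Sw}.

\subsection*{Notations and conventions}

The field $K$ has characteristic $0$ and is complete for a nontrivial
nonarchimedean absolute value. Its valuation ring is $R$. We fix $\pi\in K$
with $0<|\pi|<1$ and $\pi^k/k!\to0$. In residue characteristic $0$ the last
condition is automatic. In residue characteristic $\ell>0$ one has
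$|k!|\ge|\ell|^k$, so $\pi=\ell^2$ will do. For a multi-index $I$ we write
$x^{[I]}=x^I/I!$. Since $I!$ divides $|I|!$,
\begin{equation}\label{eq:factorial}
\pi^{|I|}/I!\longrightarrow 0\qquad\text{as }|I|\to\infty .
\end{equation}

Lie groups are finite dimensional and locally $K$-analytic. The following
definitions, which go back to \cite{Feaux}, are those used in \cite{Tamme}.
Let $V$ be a separated locally convex $K$-vector space. A \emph{BH-space}
is a subspace $W\subset V$ with a nonarchimedean Banach norm for which the
inclusion is continuous. We write $W^\circ$ for its closed unit ball. A
$V$-valued function on a manifold is \emph{analytic} if, near each point,
it is given by a convergent power series with coefficients in some
BH-space. Its partial derivatives are limits in $V$ of difference
quotients. Hence they do not depend on the BH-space, and they commute with
continuous linear maps. A \emph{locally analytic representation} is an
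action of $G$ on $V$ by continuous linear automorphisms whose orbit maps
$o_v\colon g\mapsto gv$ are analytic. We fix such a representation.

\section{Locally analytic cochains and the bar complex}
\label{sec:cochains}

This section sets up the two complexes and the Taylor map between them.

Let $G'\subset G$ be an open subgroup. By $H^*_{\an}(G',V)$ we mean the
cohomology of the complex of homogeneous analytic cochains, that is, of
analytic maps $F\colon G'^{\,p+1}\to V$ with
$F(gg_0,\dots,gg_p)=gF(g_0,\dots,g_p)$. The usual substitution
$f(g_1,\dots,g_p)=F(1,g_1,g_1g_2,\dots,g_1\cdots g_p)$ identifies these
with the elements of
\[
C^p(G',V):=\{f\colon G'^{\,p}\to V\mid \hat f\text{ is analytic}\},
\]
where $\hat f(g_0,\dots,g_p):=g_0f(g_1,\dots,g_p)$. Indeed, $\hat f$ is the
composite of $F$ with the analytic automorphism
$(g_i)_i\mapsto(g_0\cdots g_i)_i$ of $G'^{\,p+1}$. The differential becomes
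\begin{multline}\label{eq:dgroup}
\delta f(g_1,\dots,g_{p+1})=g_1f(g_2,\dots,g_{p+1})
+\sum_{i=1}^p(-1)^if(\dots,g_ig_{i+1},\dots)\\
+(-1)^{p+1}f(g_1,\dots,g_p).
\end{multline}
Put $C^\bullet:=\colim_{G'}C^\bullet(G',V)$. As directed colimits are
exact, the left-hand side of the Theorem is $H^*(C^\bullet)$.

The enveloping algebra $U(\g)$ acts on analytic functions
$\phi\colon G'\to V$ by left invariant differential operators. Thus
\begin{equation}\label{eq:invariant}
(u\phi)(g)=u\bigl(h\mapsto\phi(gh)\bigr)(1).
\end{equation}
For $v\in V$ put $uv:=(uo_v)(1)$. Since $o_v(gh)=g\,o_v(h)$ and $g$ is
continuous and linear, \eqref{eq:invariant} gives
\begin{equation}\label{eq:orbit}
u\,o_v=o_{uv}.
\end{equation}
It follows that $V$ is a $U(\g)$-module. The action of $\g$ is the usual
one, by differentiation of orbit maps.

Let $L$ be a Lie algebra over a commutative ring $k$, let
$\varepsilon\colon U(L)\to k$ be the augmentation, and let $M$ be an
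$L$-module. The \emph{bar complex} is $B^p(L,M):=\Hom_k(U(L)^{\otimes p},M)$
with
\begin{multline}\label{eq:dbar}
\delta\beta(u_1,\dots,u_{p+1})=u_1\beta(u_2,\dots,u_{p+1})
+\sum_{i=1}^p(-1)^i\beta(\dots,u_iu_{i+1},\dots)\\
+(-1)^{p+1}\varepsilon(u_{p+1})\beta(u_1,\dots,u_p).
\end{multline}
We define the \emph{Taylor map} $T\colon C^p\to B^p(\g,V)$ by
\[
Tf(u_1,\dots,u_p):=\bigl((u_1\otimes\dots\otimes u_p)f\bigr)(1,\dots,1),
\]
with $u_i$ acting in the $i$-th variable.

\begin{lemma}\label{lem:chain}
The Taylor map is a morphism of complexes.
\end{lemma}

\begin{proof}
Apply $u_1\otimes\dots\otimes u_{p+1}$ at $(1,\dots,1)$ to each term of
\eqref{eq:dgroup}. Every term is analytic, so the variables may be treated
in any order. In the first term, treating $g_2,\dots,g_{p+1}$ leaves the
orbit map of $Tf(u_2,\dots,u_{p+1})$, from which $u_1$ produces
$u_1Tf(u_2,\dots,u_{p+1})$. For the middle terms, \eqref{eq:invariant}
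shows that $u\otimes u'$ applied to $\phi(gh)$ at $(1,1)$ gives
$(uu'\phi)(1)$. The last term is constant in $g_{p+1}$, so $u_{p+1}$ acts
on it by $\varepsilon(u_{p+1})$. We obtain the terms of \eqref{eq:dbar} for
$\beta=Tf$.
\end{proof}

\section{Integral structures}
\label{sec:integral}

Next we construct the Lie algebras over $R$ and the modules over them that
will describe the image of $T$.

Choose a chart $x=(x_1,\dots,x_d)$ of $G$ with $x(1)=0$. Near $1$,
multiplication and inversion are given by convergent power series without
constant terms and with linear parts $x+x'$ and $-x$. Replacing $x$ by
$x/\pi^m$ multiplies their coefficients of degree $k$ by $\pi^{m(k-1)}$.
Taking $m$ large and shrinking the chart, we may assume that its image is
$R^d$ and that both operations are given on it by power series with
coefficients in $R$. Then the sets
\[
G_n:=\{g\mid x(g)\in\pi^{n+1}R^d\},\qquad n\ge0,
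\]
are open subgroups and form a neighborhood basis of $1$.

Let $X_i\in\g$ be the left invariant vector field which equals
$\del_i=\del/\del x_i$ at $1$. Differentiating the multiplication in its
second argument, we find
\begin{equation}\label{eq:fields}
X_i=\sum_j a_{ij}(x)\del_j,\qquad a_{ij}\in R[[x]],\quad
a_{ij}(0)=\delta_{ij}.
\end{equation}
Evaluating $[X_i,X_j]$ at $1$ shows that $\bigoplus_iRX_i$ is closed under
the bracket. Hence $L_n:=\bigoplus_iR\pi^nX_i$ is a Lie algebra over $R$
for every $n\ge 0$. By the Poincar\'e--Birkhoff--Witt theorem, the ordered
monomials $X^I$ form a $K$-basis of $U(\g)$, and $U(L_n)$ is the
$R$-subalgebra with basis $\pi^{n|I|}X^I$.

\begin{lemma}\label{lem:basis}
There are elements $D_I\in U(\g)$, $I\in\N_0^d$, with
$(D_I\phi)(1)=(\del^I\phi)(1)$ for all analytic $\phi$, such that the
$\pi^{n|I|}D_I$ form an $R$-basis of $U(L_n)$ for every $n$.
\end{lemma}

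\begin{proof}
By \eqref{eq:fields} and the Leibniz rule, $X^I$ is a differential operator
of order $|I|$ with coefficients in $R[[x]]$, and its part of top order at
$x=0$ is $\del^I$. So there are $c_{IJ}\in R$ with
\[
(X^I\phi)(1)=(\del^I\phi)(1)+\sum_{|J|<|I|}c_{IJ}(\del^J\phi)(1)
\]
for all $\phi$. Define $D_I:=X^I-\sum_{|J|<|I|}c_{IJ}D_J$ recursively. The
matrix expressing the $\pi^{n|I|}X^I$ in terms of the $\pi^{n|J|}D_J$ is
unitriangular, with off-diagonal entries $\pi^{n(|I|-|J|)}c_{IJ}\in R$. It
is therefore invertible over $R$.
\end{proof}

On $G^p$ we use the product chart, again denoted by $x$. For
$J=(J_1,\dots,J_p)\in\N_0^{dp}$ put $D_J:=D_{J_1}\otimes\dots\otimes D_{J_p}$.
The $\pi^{n|J|}D_J$ form a basis of $U(L_n)^{\otimes p}$, and for a cochain
$f$ Taylor's formula reads
\begin{equation}\label{eq:taylor}
f=\sum_J Tf(\pi^{n|J|}D_J)\,(x/\pi^n)^{[J]}\qquad\text{near }1\in G^p.
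\end{equation}

\begin{dfn}
A \emph{level} is a pair $\lambda=(n,W)$ of an integer $n\ge0$ and a
BH-space $W$ with its norm. A $V$-valued function $\phi$ \emph{has level
$\lambda$} if it is defined on $G_n^p$ and given on all of $G_n^p$ by a
series
\[
\phi=\sum_J w_J\,(x/\pi^n)^{[J]}\qquad\text{with }w_J\in W^\circ .
\]
We put
\[
M_\lambda:=\{v\in V\mid o_v\text{ has level }\lambda\}\subset W^\circ .
\]
\end{dfn}

On $G_n^p$ the coordinates of $x/\pi^n$ lie in $\pi R$. By
\eqref{eq:factorial}, \emph{every} series of the above form therefore
converges there in $W$, may be rearranged freely, and defines an analytic
function. Note that $W$ is not required to be stable under $G_n$ or $\g$.

Write $(n,W)\le(n',W')$ if $n\le n'$, $W\subset W'$, and
$\|w\|_{W'}\le\|w\|_W$ for all $w\in W$. The levels form a directed set.
Indeed, the kernel of $W_1\oplus W_2\to V$ is closed, so $W_1+W_2$ with the
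quotient of the maximum norm is a BH-space. A function of level $\lambda$
has every level $\lambda'\ge\lambda$, as one sees by replacing $w_J$ with
$\pi^{(n'-n)|J|}w_J$.

\begin{lemma}\label{lem:modules}
Every analytic function defined near $1\in G^p$ has some level. For
$\lambda=(n,W)$, the set $M_\lambda$ is an $L_n$-submodule of $V$. The
$M_\lambda$ increase with $\lambda$, and their union is $V$.
\end{lemma}

\begin{proof}
For some $W$ and some large $n$, the given function equals $\sum_Jb_Jx^J$
on $G_n^p$, where $\pi^{n|J|}b_J\to0$ in $W$. The elements
$w_J=J!\,\pi^{n|J|}b_J$ are then bounded, and they lie in $W^\circ$ once
the norm is multiplied by a small constant. This proves the first
assertion. Applied to orbit maps, it shows that the $M_\lambda$ exhaust
$V$. They are clearly $R$-modules and increase with $\lambda$.

In the coordinates $y=x/\pi^n$ we have
$\pi^nX_i=\sum_ja_{ij}(\pi^ny)\,\del/\del y_j$. The series
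$\sum_Iw_Iy^{[I]}$ with $w_I\in W^\circ$ are stable under $\del/\del y_j$,
which shifts the coefficients. They are also stable under multiplication by
$R[[y]]$, because $y^Jy^{[I]}\in\Z\,y^{[I+J]}$. So $L_n$ preserves the
functions of level $\lambda$ on $G_n$, and by \eqref{eq:orbit} it preserves
$M_\lambda$.
\end{proof}

\section{Taylor expansion and Lie algebra cohomology}
\label{sec:proof}

We can now determine the image of the Taylor map and deduce the Theorem.

For $\lambda=(n,W)$ put $B_\lambda^\bullet:=B^\bullet(L_n,M_\lambda)$. By
$K$-linear extension, this is the subcomplex of $B^\bullet(\g,V)$ of those
maps which send $U(L_n)^{\otimes p}$ into $M_\lambda$. These subcomplexes
increase with $\lambda$, since $L_n$ shrinks and $M_\lambda$ grows.

\begin{prop}\label{prop:image}
The Taylor map is an isomorphism of complexes
\[
T\colon C^\bullet\xrightarrow{\ \cong\ }\bigcup_\lambda B^\bullet_\lambda .
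\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:chain} only bijectivity is in question. If $Tf=0$, then
$f$ vanishes on some $G_n^p$ by \eqref{eq:taylor}, so $f=0$ in $C^p$.

Let $f$ be any $p$-cochain. By Lemma~\ref{lem:modules}, $\hat f$ has some
level $\lambda=(n,W)$. Collecting terms in its expansion, we get
\[
g_0f(g)=\sum_J\phi_J(g_0)\,(x(g)/\pi^n)^{[J]},\qquad g_0\in G_n,\ g\in G_n^p,
\]
with functions $\phi_J$ of level $\lambda$ on $G_n$. Fix $g_0$ and apply
$\pi^{n|J|}\del^J$ at $g=1$. Since the action of $g_0$ commutes with
derivatives, the result is $g_0v_J=\phi_J(g_0)$, where
$v_J=Tf(\pi^{n|J|}D_J)$. Hence $v_J\in M_\lambda$ for all $J$, which means
that $Tf\in B^p_\lambda$.

Conversely, let $\beta\in B^p_\lambda$ with $\lambda=(n,W)$. Put
$v_J:=\beta(\pi^{n|J|}D_J)\in M_\lambda$ and define
$f:=\sum_Jv_J\,(x/\pi^n)^{[J]}$ on $G_n^p$. This series converges in $W$,
hence in $V$. Each $g_0\in G_n$ acts continuously on $V$, so
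\[
\hat f(g_0,g)=\sum_Jo_{v_J}(g_0)\,(x(g)/\pi^n)^{[J]} .
\]
All the $o_{v_J}$ have level $\lambda$. Inserting their expansions, we see
that $\hat f$ has level $\lambda$, and in particular is analytic. Thus
$f\in C^p(G_n,V)$, and $Tf=\beta$ by \eqref{eq:taylor}.
\end{proof}

\begin{proof}[Proof of the Theorem]
Let $E^\bullet=\Hom_K(\Wedge^\bullet\g,V)$ be the Chevalley--Eilenberg
complex. The subcomplexes
$E_\lambda^\bullet:=\Hom_R(\Wedge^\bullet L_n,M_\lambda)$ increase with
$\lambda$. Their union is $E^\bullet$: by Lemma~\ref{lem:modules}, an
element of $E^p$ sends a finite basis of $\Wedge^pL_0$ into a single
$M_\lambda$, and $L_n\subset L_0$.

Consider the antisymmetrization map $A\colon B^\bullet(\g,V)\to E^\bullet$,
\begin{equation}\label{eq:alt}
A\beta(Y_1\wedge\dots\wedge Y_p)=\sum_{\sigma\in S_p}\sgn(\sigma)\,
\beta(Y_{\sigma(1)},\dots,Y_{\sigma(p)}).
\end{equation}
By Lemma~\ref{lem:CE} with $k=R$, it restricts to a quasi-isomorphism
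$B_\lambda^\bullet\to E_\lambda^\bullet$ for each $\lambda$. Cohomology
commutes with directed unions, so Proposition~\ref{prop:image} gives
\[
H^*(C^\bullet)\xrightarrow[\cong]{\ T\ }\colim_\lambda H^*(B_\lambda^\bullet)
\xrightarrow[\cong]{\ A\ }\colim_\lambda H^*(E_\lambda^\bullet)=H^*(\g,V).
\]
The composite is induced by $A\circ T$, which is the map in the statement.
This map does not depend on $\pi$ or on the chart. It commutes with
continuous equivariant linear maps $V\to V'$ and, by the chain rule, with
pullback along homomorphisms of Lie groups.
\end{proof}

\appendix
\section*{Appendix: The two standard resolutions}

The following lemma is due to Cartan and Eilenberg
\cite[Ch.~XIII, \S7]{CE}. We recall the standard proof, which shows that no
hypothesis on the ground ring or on the module is needed.

\begin{lemma}\label{lem:CE}
Let $k$ be a commutative ring, $L$ a Lie algebra over $k$ which is free of
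finite rank $d$, and $M$ an $L$-module. Then \eqref{eq:alt} defines a
quasi-isomorphism from $B^\bullet(L,M)$ to the Chevalley--Eilenberg complex
$\Hom_k(\Wedge^\bullet L,M)$.
\end{lemma}

\begin{proof}
Write $U=U(L)$. The two complexes arise by applying $\Hom_U(-,M)$ to the
complexes of free $U$-modules $P_p=U\otimes U^{\otimes p}$ and
$Q_p=U\otimes\Wedge^pL$ with differentials
\begin{align*}
\del(u_0\otimes\dots\otimes u_p)
&=\sum_{r=0}^{p-1}(-1)^r\,u_0\otimes\dots\otimes u_ru_{r+1}\otimes\dots
\otimes u_p\\
&\quad+(-1)^p\varepsilon(u_p)\,u_0\otimes\dots\otimes u_{p-1},\\
\del(u\otimes Y_1\wedge\dots\wedge Y_p)
&=\sum_i(-1)^{i-1}uY_i\otimes Y_{(i)}\\
&\quad+\sum_{i<j}(-1)^{i+j}u\otimes[Y_i,Y_j]\wedge Y_{(i,j)} .
\end{align*}
Here $Y_{(i)}$ and $Y_{(i,j)}$ stand for $Y_1\wedge\dots\wedge Y_p$ with
the indicated factors left out.

Both complexes resolve $k$ via $\varepsilon$. For $P_\bullet$, the map
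$z\mapsto1\otimes z$ contracts the augmented complex. For $Q_\bullet$, use
the degree filtration of $U$ and put $F_mQ_p=U_{\le m-p}\otimes\Wedge^pL$.
By the Poincar\'e--Birkhoff--Witt theorem, the associated graded complex is
$\Sym(L)\otimes\Wedge^\bullet L$. This is the tensor product of $d$ copies
of $k[t]\xrightarrow{t}k[t]$, each of which is the direct sum of $k$ and a
contractible complex. So $F_0Q_\bullet=k$, and $F_m/F_{m-1}$ is acyclic for
$m>0$. As the filtration is exhaustive, $Q_\bullet$ resolves $k$.

The map \eqref{eq:alt} is induced by the $U$-linear map
$\alpha\colon Q_\bullet\to P_\bullet$,
\[
\alpha(u\otimes Y_1\wedge\dots\wedge Y_p)=\sum_{\sigma\in S_p}\sgn(\sigma)\,
u\otimes Y_{\sigma(1)}\otimes\dots\otimes Y_{\sigma(p)} .
\]
We check that $\del\alpha=\alpha\del$. In $\del\alpha$, the term involving
$\varepsilon$ vanishes, and the term $r=0$ equals the first sum of
$\alpha\del$. For $0<r<p$, pair the permutations which differ by exchanging
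the places $r$ and $r+1$. The relation $Y_iY_j-Y_jY_i=[Y_i,Y_j]$ turns the
$r$-th term into those summands of the second sum of $\alpha\del$ in which
the bracket stands in place $r$. On both sides, the sign of such a summand
is $(-1)^{i+j+r-1}$ times the sign of the ordering of the remaining
factors.

Thus $\alpha$ is a map of free resolutions lifting the identity of $k$. It
is therefore a $U$-linear homotopy equivalence, and it remains a homotopy
equivalence after applying $\Hom_U(-,M)$.
\end{proof}

\end{document}
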